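\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}

\title{High-dimensional scaling limits of the Bouncy Particle Sampler for general target distributions}
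\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bouncy Particle Sampler (BPS) is one of the basic piecewise deterministic Monte Carlo algorithms. Its high-dimensional diffusion limits have so far been established for the standard normal target. In this paper the only assumption on the target is a bound on the Hessian of its log-density. We show that the BPS semigroup, accelerated by the dimension $d$, is within $O(d^{-1/2})$ in $L^2$ operator norm of the semigroup of an explicit reversible diffusion. The estimate is uniform over times bounded away from zero, and its order is optimal. We also determine the $L^2$ convergence rate of BPS up to a factor $1+O(d^{-1/2})$, and its asymptotic variances to leading order. For product targets we identify the joint limit of the coordinates and of the fluctuations of their empirical distribution. The negative log-density has a Gaussian limit, which is an Ornstein--Uhlenbeck process only if the target is normal. Finally, for every non-normal product target with a spectral gap, the proportion of refreshments that is best for the log-density lies strictly below the value $78.12\%$ found in the normal case, and it can be arbitrarily small.
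\end{abstract}

\section{Introduction}

The Bouncy Particle Sampler \citep{Peters,BVD} explores a probability distribution by moving along straight lines and changing direction at random times. A standard way to understand such an algorithm in high dimension, going back to \citet{RGG}, is to accelerate it and to identify a limit process. \citet{BKR} did this for BPS with the standard normal target on $\RR^d$. They proved that, on time intervals of length of order $d$, both a fixed set of coordinates and the negative log-density converge to Ornstein--Uhlenbeck processes. From the second limit they derived a rule for tuning the algorithm.

For other targets they identified the behaviour on time intervals of length of order one, and left the diffusion limits open. The later work of \citet{SK} and the survey of \citet{Survey} also state diffusion limits for the normal target only. That target is special: by rotational symmetry, its log-density observed at the refreshment times is a one-dimensional Markov chain. In general no such reduction is available.

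The purpose of this paper is to remove the restriction. We approximate the whole $d$-dimensional process by a $d$-dimensional diffusion, with an error that decreases with $d$. Limit theorems for particular statistics are then obtained from the diffusion.

\subsection{The Bouncy Particle Sampler}

Let $d\ge2$ and let $\pi(\dif\xi)\propto e^{-\Psi(\xi)}\dif\xi$ be a probability measure on $\RR^d$. Our standing assumption is that, for some $M>0$,
\begin{equation}\label{eq:hess}
\Psi\in C^2(\RR^d),\qquad -MI\le\nabla^2\Psi(\xi)\le MI\quad(\xi\in\RR^d).
\end{equation}
We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix, and set
\[
y(\xi)=d^{-1/2}\nabla\Psi(\xi),\qquad r=|y|,\qquad n=y/r\quad(n=0\text{ where }r=0).
\]
The BPS process $(\xi_t,v_t)$ has its velocity $v_t=\dot\xi_t$ in the unit sphere. At rate $(v\cdot\nabla\Psi(\xi))^+$ the velocity is replaced by $v-2(v\cdot n)n$; this is a \emph{bounce}. At a constant rate $\rho>0$ it is redrawn from the uniform distribution $\psi_d$ on the sphere; this is a \emph{refreshment}. Unless stated otherwise, the process starts from $\mu=\pi\otimes\psi_d$.

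The letters $C$, $c$ and $d_0$ denote positive constants that depend only on $M$ and $\rho$. When $d\to\infty$, these two parameters are held fixed.

\subsection{Finite dimensional properties}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\mu)$. We use $\|\cdot\|$ also for operator norms. The space $L^2(\pi)$ is the subspace of functions of $\xi$ alone, and $\cH$ is the space of $u\in L^2(\pi)$ with a weak gradient such that $\|u\|_\cH:=\|u\|+\|\nabla u\|<\infty$. Put
\[
\Pi F(\xi)=\int F(\xi,v)\,\psi_d(\dif v),\qquad F^\perp=F-\Pi F,\qquad JF(\xi,v)=F(\xi,-v).
\]
The transition operators $P_t$ of BPS form a contraction semigroup on $L^2(\mu)$, whose generator is
\begin{equation}\label{eq:L}
LF=v\cdot\nabla_\xi F+(v\cdot\nabla\Psi)^+\{F(\xi,v-2(v\cdot n)n)-F(\xi,v)\}-\rho F^\perp .
\end{equation}
The measure $\mu$ is invariant, and
\begin{equation}\label{eq:basic}
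P_t^*=JP_tJ,\qquad \langle F,LF\rangle\le-\rho\|F^\perp\|^2\quad(F\in D(L)).
\end{equation}
These properties are known; see \citet{ADNR} and \citet{AL}. Lemma~\ref{lem:semigroup} proves them in the form that we need.

\subsection{Summary of the main results}

We first recall the normal case. Let $\cT$ be the real Markov process with generator
\[
Gf(z)=f'(z)+z^+\{f(-z)-f(z)\},
\]
started from its invariant law $\mathcal N(0,1)$, and let
\[
K(t)=\EE[\cT_0\cT_t],\qquad \sigma(\rho)^2=8\int_0^\infty e^{-\rho t}K(t)\,\dif t .
\]
For $\Psi(\xi)=|\xi|^2/2$, Theorems 2.8 and 2.10 of \citet{BKR} state that $d^{-1/2}(|\xi_{dt}|^2-d)$ and $\xi_{1,dt}$ converge to stationary Ornstein--Uhlenbeck processes with rates $\sigma(\rho)^2/4$ and $1/\rho$. (We use the numbering of the arXiv version.) Their Proposition 2.11 treats other targets without time acceleration. It assumes convexity, bounded second and third derivatives, and concentration of $r^2$ and of $v\cdot\nabla^2\Psi\,v$.

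Our main result, Theorem~\ref{thm:main}, needs only \eqref{eq:hess}. It says that $\xi_{dt}$ is close to a $\pi$-reversible diffusion whose mobility is $1/\rho$ along the level sets of $\Psi$ and $\sigma(\rho/r)^2/(8r)$ across them. The estimate covers all square-integrable observables at once, and it does not deteriorate as $t\to\infty$. Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
Quantity & Target & Behaviour on the time scale $d$ & Statement\\
\hline
Semigroup & general & reversible diffusion, error $O(d^{-1/2})$ & Thm.~\ref{thm:main}\\
Typical coordinate & general & coordinate of the Langevin diffusion & Thm.~\ref{thm:coord}\\
$L^2$ rate, asymptotic variance & general & those of the reversible diffusion & Thm.~\ref{thm:rate}\\
Empirical fluctuations & product & explicit Gaussian field & Thm.~\ref{thm:product}\\
Negative log-density & product & non-Markovian unless $\pi$ is normal & Prop.~\ref{prop:nonmarkov}\\
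$L^2$ rate & product & gap of a one-dimensional operator & Thm.~\ref{thm:gap}
\end{tabular}
\caption{High-dimensional behaviour of BPS under \eqref{eq:hess}.}
\label{tab:summary}
\end{table}

Thus the time scale found by \citet{BKR} persists, as their experiments suggested, but the form of the limit changes. The change affects tuning. For product targets, their rule that $78.12\%$ of all jumps should be refreshments turns out to be an upper bound for the optimal proportion (Proposition~\ref{prop:optimal}).

\section{High-dimensional properties}

We begin by defining the approximating diffusion. For $r\ge0$ let
\begin{equation}\label{eq:m}
m(r)=\int_0^\infty e^{-\rho t}K(rt)\,\dif t,
\end{equation}
so that $m(0)=1/\rho$ and $m(r)=\sigma(\rho/r)^2/(8r)$ for $r>0$. This function is positive and strictly decreasing (Lemma~\ref{lem:cell}). Put $R=2\sqrt M$, $\bar r=\min(r,R)$ and
\begin{equation}\label{eq:a}
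a(\xi)=\rho^{-1}(I-nn^\top)+m(\bar r)\,nn^\top=\rho^{-1}I-b(r)\,nn^\top,\qquad b(r):=\rho^{-1}-m(\bar r).
\end{equation}
The truncation ensures that $m(R)I\le a\le\rho^{-1}I$. It acts only on a set of $\pi$-measure at most $C/d$ (Lemma~\ref{lem:weight}).

Let $A$ be the self-adjoint operator on $L^2(\pi)$ associated with the Dirichlet form $\pi(\nabla u\cdot a\nabla u)$ on $\cH$, that is,
\[
Au=e^{\Psi}\operatorname{div}(e^{-\Psi}a\nabla u).
\]
Let $Q_t=e^{tA}$, and let $X$ be the stationary diffusion with this semigroup.

\begin{remark}[Proof strategy]
We use a perturbed test function, as in \citet{PSV}. The difficulty is to control the errors as $d$ grows. Three observations make this possible. First, a remainder with zero velocity average need only be bounded, because the refreshments damp it. Second, the corrector can be chosen so that the velocity average of the remainder is exactly zero. Third, the relation $r^2\approx\Delta\Psi/d$, on which the dynamics of $v\cdot\nabla\Psi$ depends, holds in a weighted $L^2$ sense for every target satisfying \eqref{eq:hess}. To pass from smooth observables to the operator norm we adapt the auxiliary operator of \citet{DMS}. Dimension-free elliptic estimates of the type in Lemma~\ref{lem:elliptic} were used for piecewise deterministic samplers by \citet{ADNR}, and the resolvent of $G$ was used by \citet{SK} to compute $\sigma$.
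\end{remark}

\subsection{Asymptotic limit for general targets}

The results of this subsection are proved in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hess}. For every $t>0$, in the operator norm of $L^2(\mu)$,
\begin{equation}\label{eq:main}
\|P_{dt}-Q_t\Pi\|\le\frac{C}{\sqrt d}\Big(1+\frac1{\sqrt t}\Big).
\end{equation}
For every $f\in\cH$,
\begin{equation}\label{eq:mainH}
\sup_{t\ge0}\|P_{dt}f-Q_tf\|\le Cd^{-1/2}\|f\|_\cH .
\end{equation}
The order in $d$ is optimal: for the standard normal target and $d\ge d_0$, the supremum over $t\in[1,2]$ of the left-hand side of \eqref{eq:main} is at least $cd^{-1/2}$.
\end{thm}

The target may be dependent, multimodal or heavy-tailed, and $r$ need not concentrate. The next result transfers limit theorems from the diffusion to BPS.

\begin{cor}\label{cor:paths}
\textup{(i)} Start BPS from $h\mu$ and the diffusion from $(\Pi h)\pi$, where $h\in L^2(\mu)$ is a probability density. For $0=t_0<t_1<\dots<t_k$ and measurable $f_j:\RR^d\to[-1,1]$,
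\[
\Big|\EE\prod_{j=1}^kf_j(\xi_{dt_j})-\EE\prod_{j=1}^kf_j(X_{t_j})\Big|
\le\frac{C\|h\|}{\sqrt d}\sum_{j=1}^k\big(1+(t_j-t_{j-1})^{-1/2}\big).
\]
\textup{(ii)} Consider stationary processes for a sequence of targets satisfying \eqref{eq:hess}. Let $u^d:\RR^d\to\RR^k$ be $C^1$ maps such that the variables $|Du^d(\xi_0)|^2$ are uniformly integrable. If the finite dimensional distributions of $u^d(X_t)$ converge as $d\to\infty$, then $u^d(\xi_{dt})$ converges in law in $C([0,\infty);\RR^k)$ to the same limit.
\end{cor}

A typical coordinate does not feel the reduced mobility in the direction $n$. Let $\hat X$ be the stationary Langevin diffusion
\[
\dif\hat X_t=-\rho^{-1}\nabla\Psi(\hat X_t)\,\dif t+\sqrt{2/\rho}\,\dif W_t .
\]

\begin{thm}\label{thm:coord}
Assume \eqref{eq:hess}. Let $0\le t_1<\dots<t_k$, and let $f_1,\dots,f_k\in C^1(\RR)$ satisfy $|f_j|,|f_j'|\le1$. Then
\[
\frac1d\sum_{i=1}^d\Big|\EE\prod_{j=1}^kf_j(\xi_{i,dt_j})-\EE\prod_{j=1}^kf_j(\hat X_{i,t_j})\Big|\le\frac{C'}{\sqrt d},
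\]
where $C'$ depends only on $M$, $\rho$ and $t_1,\dots,t_k$.
\end{thm}

If $\pi$ is exchangeable, or is a translation invariant field on a discrete torus, all terms in the sum are equal and the bound holds for the first coordinate.

\subsection{Convergence rate and asymptotic variance}

Let $\|P_t\|_0$ be the norm of $P_t$ on the space $L^2_0(\mu)$ of centred functions. The $L^2$ convergence rates of BPS and of the diffusion are
\[
\gap(L)=-\lim_{t\to\infty}\frac1t\log\|P_t\|_0,\qquad
\gamma=\inf_{u\in\cH\text{ non-constant}}\frac{\pi(\nabla u\cdot a\nabla u)}{\Var_\pi(u)} .
\]
We have $\gamma>0$ exactly when $\pi$ satisfies a Poincar\'e inequality. For $f\in L^2(\pi)$ the asymptotic variances are
\[
s_{\mathrm B}(f)^2=\lim_{T\to\infty}\frac1T\Var\int_0^Tf(\xi_{dt})\,\dif t,\qquad
s_{X}(f)^2=\lim_{T\to\infty}\frac1T\Var\int_0^Tf(X_t)\,\dif t .
\]
The following theorem is proved in Appendix~\ref{app:rate}.

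\begin{thm}\label{thm:rate}
Assume \eqref{eq:hess} and $d\ge d_0$, and put $\delta=Cd^{-1/2}$.

\textup{(i)} We have $\|P_{dt}\|_0\ge e^{-(1+\delta)\gamma t}$ for all $t\ge0$, and $\|P_{dt}\|_0\le e^{-(1-\delta)\gamma t}$ whenever $\gamma t\ge1$. In particular,
\[
(1-\delta)\gamma\le d\,\gap(L)\le(1+\delta)\gamma .
\]

\textup{(ii)} If $\gamma>0$, then $|s_{\mathrm B}(f)-s_X(f)|\le\delta\{s_X(f)+\Var_\pi(f)^{1/2}\}$ for every $f\in L^2(\pi)$.
\end{thm}

The constants do not depend on $\gamma$. The relative error in (i) is therefore small even for a metastable target whose gap is exponentially small in $d$.

\subsection{Asymptotic limit for product targets}\label{sec:product}

Now let $\Psi(\xi)=\sum_{i=1}^dV(\xi_i)$, where $\nu(\dif x)=e^{-V(x)}\dif x$ is a fixed probability measure, $V\in C^2(\RR)$ and $|V''|\le M$. The proofs for this subsection and the next are in Appendix~\ref{app:product}. The Fisher information $H=\nu(V'^2)$ belongs to $(0,M]$. Let $\cH(\nu)$ be the one-dimensional version of $\cH$, and define on it
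\begin{equation}\label{eq:form}
\cE(f,g)=\rho^{-1}\nu(f'g')-\beta\,\nu(f'V')\,\nu(g'V'),\qquad \beta=\frac{\rho^{-1}-m(\sqrt H)}{H}>0 .
\end{equation}
By the Cauchy--Schwarz inequality, $m(\sqrt H)\nu(f'^2)\le\cE(f,f)\le\rho^{-1}\nu(f'^2)$. Hence $\cE$ is a closed form. Its generator $\cA$ is a rank-one perturbation of $\rho^{-1}\ell$, where $\ell f=f''-V'f'$. For $f\in L^2(\nu)$ put
\[
Y_f(\xi)=d^{-1/2}\sum_{i=1}^d\{f(\xi_i)-\nu(f)\}.
\]

\begin{thm}\label{thm:product}
Let $k\ge1$ and $f_1,\dots,f_l\in C^1(\RR)\cap\cH(\nu)$. As $d\to\infty$, the process
\[
\big(\xi_{1,dt},\dots,\xi_{k,dt},\,Y_{f_1}(\xi_{dt}),\dots,Y_{f_l}(\xi_{dt})\big)_{t\ge0}
\]
converges in law in $C([0,\infty);\RR^{k+l})$ to $(\zeta_{1,t},\dots,\zeta_{k,t},\mathcal Y_t(f_1),\dots,\mathcal Y_t(f_l))_{t\ge0}$. Here $\zeta_1,\dots,\zeta_k$ and $\mathcal Y$ are independent, each $\zeta_i$ is a stationary diffusion with generator $\rho^{-1}\ell$, and $\mathcal Y$ is the centred Gaussian field with
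\begin{equation}\label{eq:cov}
\EE[\mathcal Y_s(f)\mathcal Y_t(g)]=\Cov_\nu\big(f,e^{|t-s|\cA}g\big).
\end{equation}
\end{thm}

For the standard normal target, $x^2-1$ is an eigenfunction of $-\cA$ with eigenvalue $2m(1)=\sigma(\rho)^2/4$. So Theorem~\ref{thm:product} contains both diffusion limits of \citet{BKR}. In general $\mathcal Y$ is an infinite dimensional Ornstein--Uhlenbeck process, of the kind introduced by \citet{HS}, and the log-density is not an autonomous component of it.

\begin{prop}\label{prop:nonmarkov}
Suppose that $V\in L^2(\nu)$. The limit $\mathcal Y_t(V)$ of $d^{-1/2}\{\Psi(\xi_{dt})-\pi(\Psi)\}$ is a Markov process if and only if $\nu$ is a normal distribution.
\end{prop}

The form $\cE$ also determines the convergence rate over all observables.

\begin{thm}\label{thm:gap}
As $d\to\infty$,
\[
d\,\gap(L)\longrightarrow\gamma_\infty:=\inf_{f\in\cH(\nu)\text{ non-constant}}\frac{\cE(f,f)}{\Var_\nu(f)} .
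\]
For the standard normal target, $\gamma_\infty=\min\{1/\rho,\ \sigma(\rho)^2/4\}$.
\end{thm}

\subsection{Optimal choice of the refreshment ratio}

We keep the product setting and put $\varrho=\rho/\sqrt H$. The mean bounce rate tends to $\sqrt{H/(2\pi)}$, so the limiting proportion of refreshments among all jumps is $\varrho/(\varrho+(2\pi)^{-1/2})$. The function $\sigma^2$ tends to zero at $0$ and at $\infty$ \citep[Proposition 2.9]{BKR}. Let $\rho^*$ be its smallest maximiser. The numerical value reported by \citet{BKR} is $\rho^*\approx1.424$, and $\varrho=\rho^*$ gives the proportion $0.7812$. Our proofs do not use these numbers.

Suppose that $\nu$ satisfies a Poincar\'e inequality; then $V\in\cH(\nu)$. For non-constant $f\in L^2(\nu)$ define
\[
\tau(f)=\Cov_\nu\big(f,(-\ell)^{-1}(f-\nu(f))\big),\qquad \alpha(f)=\frac{\Cov_\nu(f,V)^2}{H\,\tau(f)} .
\]

\begin{prop}\label{prop:optimal}
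Under these assumptions $\alpha=\alpha(f)\in[0,1]$, and
\begin{equation}\label{eq:avar}
\lim_{d\to\infty}s_{\mathrm B}(Y_f)^2=2\sqrt H\,\tau(f)\Big\{(1-\alpha)\varrho+\frac{8\alpha}{\sigma(\varrho)^2}\Big\}.
\end{equation}
If $\alpha=1$, this is minimised at $\varrho=\rho^*$. If $0<\alpha<1$, it has a minimiser, all minimisers lie in $(0,\rho^*)$, and they tend to $0$ as $\alpha\to0$. For the log-density we have $\alpha(V)>0$, and $\alpha(V)=1$ if and only if $\nu$ is normal. The infimum of $\alpha(V)$ over all $\nu$ as above, with arbitrary $M$, is $0$.
\end{prop}

Consequently no proportion of refreshments is optimal for all product targets, even if one is interested in the log-density alone. The criterion of \citet[Proposition 2.11]{BKR} is $\sqrt H\sigma(\varrho)^2=8\,\cE(V,V)$. By \eqref{eq:cov} it measures the initial slope of the autocovariance of $\mathcal Y(V)$. For non-normal $\nu$ this autocovariance is not an exponential, and its integral also depends on the mobility $1/\rho$ along the level sets.

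\section{Discussion}

We have shown that, with a fixed refreshment rate, high-dimensional BPS behaves like a reversible diffusion for every target with a bounded Hessian. This covers the first three of the four targets in the experiments of \citet{BKR}. It does not cover the fourth, the spherically symmetric Student distribution, whose Hessian at the origin grows with $d$.

Lower bounds on the $L^2$ convergence rate of BPS were obtained by \citet{ADNR} and \citet{LW}, and entropy bounds from a cold start by \citet{LL}. Those bounds hold for every refreshment rate and show the dependence on the parameters of the target. We have not tracked the dependence of our constants on $M$ and $\rho$. On the other hand, Theorems~\ref{thm:rate} and~\ref{thm:gap} are two-sided and identify the leading constant, which to our knowledge is new even for the normal target.

\citet{DPBD} proved, for strongly log-concave targets, that one coordinate of BPS converges to randomised Hamiltonian Monte Carlo. In our units their refreshment rate is of order $d^{-1/2}$, a regime that we do not treat. Nor do we treat starting points far in the tails, for which \citet{ABKR} obtained fluid limits in fixed dimension.

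Finally, \citet{SK} proved an Ornstein--Uhlenbeck limit for the log-density of the Forward Event-Chain sampler with a normal target, and expect it to persist for product targets. Proposition~\ref{prop:nonmarkov} shows that the corresponding statement for BPS is false. We leave the question for their sampler open.

\appendix

\section{Some preliminary results}

\subsection{The semigroup of the Bouncy Particle Sampler}

\begin{lem}\label{lem:semigroup}
The measure $\mu$ is invariant, $P_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$, and \eqref{eq:basic} holds. If $F$ is bounded, measurable, compactly supported and Lipschitz in $\xi$ uniformly in $v$, then $F\in D(L)$ and \eqref{eq:L} holds almost everywhere. Every $u\in\cH$ belongs to $D(L)\cap D(L^*)$, with $Lu=-L^*u=v\cdot\nabla u$ and $\|Lu\|=d^{-1/2}\|\nabla u\|$.
\end{lem}

\begin{proof}
First let $\rho=0$, and write $S_s=v_s\cdot\nabla\Psi(\xi_s)$. Since $|S_s|\le|\nabla\Psi(\xi_0)|+Ms$, there is no explosion. A path on $[0,t]$ is determined by $(\xi_0,v_0)$ and its bounce times $t_1<\dots<t_k$. With respect to $\dif\xi_0\,\psi_d(\dif v_0)\,\dif t_1\cdots\dif t_k$ these have density proportional to
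\[
\exp\Big(-\Psi(\xi_0)-\int_0^tS_s^+\dif s\Big)\prod_{j=1}^kS_{t_j-}^+ .
\]
For fixed bounce times, the map $(\xi_0,v_0)\mapsto(\xi_t,-v_t)$ preserves $\dif\xi\,\psi_d(\dif v)$, being composed of free motions and orthogonal maps of $v$. Also $S_{t_j-}=-S_{t_j}$ and $\Psi(\xi_0)+\int_0^tS_s^+\dif s=\Psi(\xi_t)+\int_0^t(-S_s)^+\dif s$. Hence the reversed path $(\xi_{t-s},-v_{(t-s)-})$ has the same law as the original one. This gives invariance of $\mu$, contractivity and $P_t^*=JP_tJ$. Strong continuity holds on bounded continuous functions by right-continuity of paths, and extends by density.

Conditioning on the first refreshment shows that the semigroup for $\rho>0$ arises by adding the bounded operator $\rho(\Pi-I)$ to the generator. This operator is self-adjoint and commutes with $J$. Since the generator for $\rho=0$ is dissipative, \eqref{eq:basic} follows.

For $F$ as in the statement, the right-hand side of \eqref{eq:L} is bounded, if its first term is read as a derivative along the flow. Dynkin's formula then shows that $F\in D(L)$. The last claim follows because $C_c^\infty$ is dense in $\cH$, $L$ is closed and $L^*=JLJ$.
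\end{proof}

\subsection{The uniform distribution on the sphere}

Let $g$ be a standard normal vector in $\RR^d$. Then $v=g/|g|$ has law $\psi_d$ and is independent of $|g|$. For a vector $e$ and a symmetric matrix $B$,
\[
\EE[g\cdot e\mid v]=(\EE|g|)\,v\cdot e,\qquad \EE[g\cdot Bg-\tr B\mid v]=d\,v\cdot Bv-\tr B .
\]
Jensen's inequality and the usual Gaussian moment bounds give, for each $k\ge1$,
\begin{equation}\label{eq:sphere}
\|v\cdot e\|_{L^k(\psi_d)}\le C_kd^{-1/2}|e|,\qquad \|d\,v\cdot Bv-\tr B\|_{L^k(\psi_d)}\le C_k|B| .
\end{equation}
Put $Z=g_1$ and $Z_d=\sqrt d\,v_1$. Then $\EE Z_d=0$, $\EE Z_d^2=1$, and each moment of $Z_d$ is bounded in $d$. Moreover $Z-Z_d=Z_d(d^{-1/2}|g|-1)$, and $\EE(d^{-1/2}|g|-1)^2\le\EE(d^{-1}|g|^2-1)^2=2/d$. By the mean value theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:normal}
|\EE f(Z_d)-\EE f(Z)|\le C_kd^{-1/2}\qquad\text{if }|f'(z)|\le(1+|z|)^k .
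\end{equation}

\subsection{The resolvent of the angular momentum process}

Let $q(z)=1-2(z^+)^2$, which is the image of the identity function under $G$. For $r>0$ define
\[
\theta(r,z)=\rho^{-1}\int_0^\infty e^{-\rho t}\,\EE_z[q(\cT_{rt})]\,\dif t ,
\]
where $\EE_z$ refers to $\cT_0=z$. The operator $G$ acts on the variable $z$.

\begin{lem}\label{lem:cell}
The function $\theta$ is $C^1$ on $(0,\infty)\times\RR$, and
\begin{equation}\label{eq:cell}
(\rho-rG)\theta=q/\rho,\qquad \EE\,\theta(r,Z)=0,\qquad r\,\EE[Z\theta(r,Z)]=m(r)-\rho^{-1}.
\end{equation}
For $0<r\le R$,
\begin{equation}\label{eq:cellbound}
|\theta|+|\partial_r\theta|+|\partial_z\theta|\le C(1+|z|)^3 .
\end{equation}
The function $m$ is positive and strictly decreasing, and it is Lipschitz on $[0,R]$.
\end{lem}

\begin{proof}
The jumps of $\cT$ only change its sign, so $|\cT_t|\le|\cT_0|+t$. Expanding in the number of jumps shows that $\EE_zf(\cT_t)$ is continuous in $(t,z)$ for continuous $f$. Since $Gq=2(z^+)^3-4z^+$, Dynkin's formula gives
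\[
\partial_r\theta=\rho^{-1}\int_0^\infty te^{-\rho t}\,\EE_z[Gq(\cT_{rt})]\,\dif t .
\]
Thus $\theta$ and $\partial_r\theta$ are continuous, and for $r\le R$ we have $|\theta|\le C(1+|z|)^2$ and $|\partial_r\theta|\le C(1+|z|)^3$. Conditioning on the first jump yields
\[
\theta(r,z)=\int_z^\infty\exp\Big(-\int_z^x\big(\tfrac\rho r+s^+\big)\dif s\Big)\Big\{\frac{q(x)}{\rho r}+x^+\theta(r,-x)\Big\}\dif x .
\]
Differentiating in $z$ proves the first identity in \eqref{eq:cell} and the continuity of $\partial_z\theta$. Since $\theta(0+,z)=q(z)/\rho^2$, that identity reads
\[
\partial_z\theta=\frac\rho r\{\theta(r,z)-\theta(0+,z)\}-z^+\{\theta(r,-z)-\theta(r,z)\},
\]
which completes the proof of \eqref{eq:cellbound}.

The second identity holds by stationarity, because $\EE q(Z)=0$. The third follows from $K'(t)=\EE[\cT_0q(\cT_t)]$ by an integration by parts in \eqref{eq:m}. Together with \eqref{eq:cellbound} it shows that $m$ is Lipschitz on $[0,R]$. Finally, by Bochner's theorem $K(t)=\int\cos(st)\,\hat K(\dif s)$ for a probability measure $\hat K$. As $K'(0)<0$, this measure is not concentrated at $0$. So $m(r)=\int\rho(\rho^2+r^2s^2)^{-1}\hat K(\dif s)$ is positive and strictly decreasing.
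\end{proof}

\subsection{Dimension-free estimates for the target}

For a vector field $\Phi$ let $\nabla^*\Phi=\nabla\Psi\cdot\Phi-\operatorname{div}\Phi$, so that $Au=-\nabla^*(a\nabla u)$. If $\Phi$ is smooth and compactly supported, then $\partial_i\nabla^*\Phi=\nabla^*\partial_i\Phi+(\nabla^2\Psi\,\Phi)_i$. Two integrations by parts give the Bochner identity
\begin{equation}\label{eq:bochner}
\|\nabla^*\Phi\|^2=\pi\big(\tr[(D\Phi)^2]+\Phi\cdot\nabla^2\Psi\,\Phi\big)\le\|D\Phi\|^2+M\|\Phi\|^2 .
\end{equation}
By density it holds whenever the components of $\Phi$ belong to $\cH$. Constant fields give $\|\partial_i\Psi\|^2\le M$.

Put $\omega=\min(1,R/r)$ and $\bar y=\omega y=\bar rn$. The vector $\bar y$ is the projection of $y$ onto the ball of radius $R$. Hence $y$, $\bar y$, $r$ and $\bar r$ are all Lipschitz with constant $Md^{-1/2}$, and in particular $|D\bar y|\le M$.

\begin{lem}\label{lem:weight}
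For every $w\in\cH$,
\[
\|w\,\omega\,(r^2-\Delta\Psi/d)\|+\|w\,r\,1_{\{r>R\}}\|\le Cd^{-1/2}\|w\|_\cH .
\]
\end{lem}

\begin{proof}
By \eqref{eq:bochner}, $\|\nabla^*(w\bar y)\|\le C\|w\|_\cH$. On the other hand,
\[
\nabla^*(w\bar y)=\sqrt d\,w\,\omega\,(r^2-\Delta\Psi/d)-\bar y\cdot\nabla w-w\,y\cdot\nabla\omega ,
\]
where $|\bar y|\le R$ and $|y\cdot\nabla\omega|\le|\nabla r|\le M$. This bounds the first norm. On $\{r>R\}$ we have $\Delta\Psi/d\le M\le r^2/4$, so that $\omega(r^2-\Delta\Psi/d)\ge3Rr/4$. This bounds the second.
\end{proof}

\begin{lem}\label{lem:elliptic}
The space $C_c^\infty(\RR^d)$ is a core for $A$, and $\|\nabla^2u\|\le C(\|Au\|+\|\nabla u\|)$ for $u\in C_c^\infty(\RR^d)$.
\end{lem}

\begin{proof}
The function $b$ is Lipschitz and $b(0)=0$. Hence $y\mapsto b(|y|)yy^\top/|y|^2$ is Lipschitz with constant $C$, and $|\partial_ia|\le Cd^{-1/2}$ for each $i$. It follows that $D(a\nabla u)=a\nabla^2u+B$ with $|B|\le C|\nabla u|$. Since $\tr[(a\nabla^2u)^2]=|a^{1/2}\nabla^2u\,a^{1/2}|^2\ge m(R)^2|\nabla^2u|^2$, we obtain
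\[
\tr[(D(a\nabla u))^2]\ge c|\nabla^2u|^2-C|\nabla u|^2 .
\]
The identity in \eqref{eq:bochner}, with $\Phi=a\nabla u$, now gives the estimate.

Let $u\in D(A)$. As $a$ is Lipschitz and uniformly elliptic, $u\in W^{2,2}_{\mathrm{loc}}$ by interior regularity \citep[Theorem 8.8]{GT}. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and put $\chi_N=\chi(\cdot/N)$. Since $\nabla\Psi$ grows at most linearly, $A\chi_N$ is bounded uniformly in $N\ge1$ for fixed $d$. It vanishes on $\{|\xi|<N\}$. Therefore
\[
A(\chi_Nu)=\chi_NAu+2\nabla\chi_N\cdot a\nabla u+uA\chi_N\longrightarrow Au\quad\text{in }L^2(\pi).
\]
Finally, mollification approximates $\chi_Nu$ in $W^{2,2}$ with supports in a fixed compact set, and hence in the graph norm.
\end{proof}

\section{The convergence of the Bouncy Particle Sampler}\label{app:main}

From now on we write $\bar P_t=P_{dt}$ and $\Lambda=-A$. Note that $D(\Lambda^{1/2})=\cH$ and $c\|\nabla u\|\le\|\Lambda^{1/2}u\|\le C\|\nabla u\|$.

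\subsection{The corrector}

\begin{prop}\label{prop:corrector}
There are linear maps $\Gamma:\cH\to L^2(\mu)$ and $\cR:D(A)\to L^2(\mu)$ with $\Pi\Gamma=0$, $\Pi\cR=0$ and
\begin{equation}\label{eq:corrbound}
\|\Gamma u\|\le Cd^{-1/2}\|\Lambda^{1/2}u\|,\qquad \|\cR u\|\le C(\|\Lambda^{1/2}u\|+\|\Lambda u\|),
\end{equation}
such that every $u\in D(A)$ satisfies $\Gamma u\in D(L)$ and
\begin{equation}\label{eq:corr}
dL(u+\Gamma u)=Au+\cR u .
\end{equation}
\end{prop}

\begin{proof}
\emph{Construction.} For $0<r\le R$ let
\[
\Theta(r,z)=\theta(r,z)-\EE\,\theta(r,Z_d)+z\,\{\EE[Z\theta(r,Z)]-\EE[Z_d\theta(r,Z_d)]\}.
\]
Then $\Theta$ also satisfies \eqref{eq:cellbound}. By \eqref{eq:normal} and \eqref{eq:cell}, $\Theta-\theta$ is an affine function of $z$ with coefficients bounded by $Cd^{-1/2}$. Hence
\begin{gather}
\EE\,\Theta(r,Z_d)=0,\qquad r\,\EE[Z_d\Theta(r,Z_d)]=m(r)-\rho^{-1},\label{eq:Theta1}\\
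|(\rho-rG)\Theta-q/\rho|\le Cd^{-1/2}(1+z^2).\label{eq:Theta2}
\end{gather}
Put $z=\sqrt d\,v\cdot n$ and $p=n\cdot\nabla u$. For fixed $\xi$ with $r>0$, the variable $z$ has the law of $Z_d$. Define
\[
\Gamma u=\rho^{-1}v\cdot\nabla u+d^{-1/2}(\bar y\cdot\nabla u)\,\Theta(\bar r,z),
\]
where the second term is $0$ on $\{r=0\}$. Then $\Pi\Gamma u=0$ by \eqref{eq:Theta1}, and the first bound in \eqref{eq:corrbound} follows from \eqref{eq:cellbound}.

Since $C_c^\infty$ is a core for $A$ and $L$ is closed, it suffices to prove the other claims for $u\in C_c^\infty$. For such $u$ the function $\Gamma u$ is Lipschitz in $\xi$ uniformly in $v$, because the factor $\bar y$ compensates the singularity $|\nabla_\xi z|=O(1/r)$. By Lemma~\ref{lem:semigroup}, $F=u+\Gamma u$ belongs to $D(L)$. We define $\cR u=(dLF)^\perp$.

\emph{The velocity average.} By rotational symmetry, $\Pi(v\,\Theta(\bar r,z))=d^{-1/2}\EE[Z_d\Theta(\bar r,Z_d)]\,n$. So \eqref{eq:Theta1} gives
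\[
d\,\Pi(vF)=\rho^{-1}\nabla u+\{m(\bar r)-\rho^{-1}\}\,p\,n=a\nabla u .
\]
For $f\in C_c^\infty(\RR^d)$ it follows that $\langle f,dLF\rangle=-d\langle v\cdot\nabla f,F\rangle=-\pi(\nabla f\cdot a\nabla u)=\langle f,Au\rangle$. Thus $\Pi(dLF)=Au$, which is \eqref{eq:corr}.

\emph{The remainder.} Work on $\{r>0\}$, and evaluate $\Theta$ and its derivatives at $(\bar r,z)$. Bounces occur at rate $rz^+$. They change $z$ into $-z$ and add $-2d^{-1/2}zp$ to $v\cdot\nabla u$. Hence
\[
L(u+\rho^{-1}v\cdot\nabla u)=\rho^{-1}v\cdot\nabla^2u\,v+\rho^{-1}d^{-1/2}rp\,\{q(z)-1\}.
\]
From $z=v\cdot\nabla\Psi/r$ we get
\[
v\cdot\nabla_\xi z=r+r^{-1}\{v\cdot\nabla^2\Psi\,v-r^2-z\,v\cdot\nabla r\}.
\]
Using also $\bar y\cdot\nabla u=\bar rp$, $\bar r/r=\omega$ and $\sqrt d\,rp=\nabla\Psi\cdot\nabla u$, we obtain
\begin{equation}\label{eq:expand}
dLF=\rho^{-1}(\Delta u-\nabla\Psi\cdot\nabla u)+I_0+\sqrt d\,(I_1+I_2+I_3),
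\end{equation}
where
\begin{align*}
I_0&=\rho^{-1}(d\,v\cdot\nabla^2u\,v-\Delta u),\\
I_1&=\Theta\;v\cdot\nabla(\bar y\cdot\nabla u)+\bar rp\,\partial_r\Theta\;v\cdot\nabla\bar r-\omega pz\,\partial_z\Theta\;v\cdot\nabla r,\\
I_2&=\omega p\,\partial_z\Theta\,\{(v\cdot\nabla^2\Psi\,v-\Delta\Psi/d)+(\Delta\Psi/d-r^2)\},\\
I_3&=p\,\{\bar r\,(rG-\rho)\Theta+rq/\rho\}.
\end{align*}
Almost everywhere on $\{r=0\}$ we have $Dy=0$, so the second term of $\Gamma u$ and its gradient vanish there. On that set \eqref{eq:expand} holds with $I_1=I_2=I_3=0$.

The first term in \eqref{eq:expand} does not depend on $v$, and so does not contribute to $\cR u$. To estimate the others, put $w=|\nabla u|$ and $\kappa=\|\nabla u\|+\|\nabla^2u\|$. Then $|p|\le w$ and $\|w\|_\cH\le\kappa$. We integrate first over $v$, using H\"older's inequality, \eqref{eq:sphere} and the bounds \eqref{eq:cellbound} for $\Theta$.
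\begin{itemize}
\item The second bound in \eqref{eq:sphere} gives $\|I_0\|\le C\kappa$.
\item We have $|\nabla(\bar y\cdot\nabla u)|\le C(w+|\nabla^2u|)$ and $|\nabla r|,|\nabla\bar r|\le M$. The first bound in \eqref{eq:sphere} gives $\|I_1\|\le Cd^{-1/2}\kappa$.
\item Since $|\nabla^2\Psi|\le M\sqrt d$, the first bracket in $I_2$ has $L^4(\psi_d)$ norm at most $Cd^{-1/2}$. Lemma~\ref{lem:weight} applies to the second bracket. So $\|I_2\|\le Cd^{-1/2}\kappa$.
\item On $\{r\le R\}$, \eqref{eq:Theta2} gives $|I_3|\le Cd^{-1/2}w(1+z^2)$. On $\{r>R\}$ we have $|I_3|\le Cwr(1+|z|)^4$. By Lemma~\ref{lem:weight}, $\|I_3\|\le Cd^{-1/2}\kappa$.
\end{itemize}
Therefore $\|\cR u\|\le C\kappa$, and Lemma~\ref{lem:elliptic} gives the second bound in \eqref{eq:corrbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $f\in L^2(\pi)$ put $[f]^2=\langle f,\min(\Lambda,d)f\rangle$, using the spectral calculus.

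\begin{lem}\label{lem:smooth}
For $f\in L^2(\pi)$ and $t\ge0$,
\[
\|\bar P_t^*f-Q_tf\|=\|\bar P_tf-Q_tf\|\le Cd^{-1/2}(\|f\|+[f]).
\]
\end{lem}

\begin{proof}
The equality holds because $\bar P_t^*f=J\bar P_tf$ and $JQ_tf=Q_tf$. Let $u_0=1_{[0,d]}(\Lambda)f$. Since $[f]^2=\|\Lambda^{1/2}u_0\|^2+d\|f-u_0\|^2$, it suffices to prove the inequality for $u_0$. Put $u_t=Q_tu_0$ and
\[
E_t=\bar P_t(u_0+\Gamma u_0)-(u_t+\Gamma u_t).
\]
Then $E_0=0$, and \eqref{eq:corr} gives $\partial_tE_t=dLE_t+S_t$ with $S_t=\cR u_t-\Gamma Au_t$. As $\Pi S_t=0$, \eqref{eq:basic} yields
\[
\tfrac12\partial_t\|E_t\|^2\le-\rho d\|E_t^\perp\|^2+\|E_t^\perp\|\|S_t\|\le\frac{\|S_t\|^2}{4\rho d}.
\]
By \eqref{eq:corrbound} and the spectral localisation of $u_t$,
\[
\|S_t\|^2\le C\langle u_t,(\Lambda+\Lambda^2+\Lambda^3/d)u_t\rangle\le C\langle u_t,\Lambda(1+\Lambda)u_t\rangle .
\]
The integral of the last expression over $[0,\infty)$ is at most $C\langle u_0,(1+\Lambda)u_0\rangle$. Hence $\|E_t\|\le Cd^{-1/2}(\|f\|+[f])$. The terms $\bar P_t\Gamma u_0$ and $\Gamma u_t$ satisfy the same bound, by \eqref{eq:corrbound}.
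\end{proof}

The next lemma plays the role of parabolic smoothing.

\begin{lem}\label{lem:smoothing}
For $F\in L^2(\mu)$ and $F_t=\bar P_t^*F$,
\[
\int_0^\infty\big(d\|F_t^\perp\|^2+[\Pi F_t]^2\big)\dif t\le C\|F\|^2 .
\]
\end{lem}

\begin{proof}
By density and Fatou's lemma we may assume $F\in D(L^*)$. The inequality in \eqref{eq:basic} holds also for $L^*=JLJ$, so that
\begin{equation}\label{eq:micro}
2\rho d\int_0^\infty\|F_t^\perp\|^2\dif t\le\|F\|^2 .
\end{equation}
By \eqref{eq:corrbound} we can write $\Gamma=\Gamma_0\Lambda^{1/2}$, with $\|\Gamma_0\|\le Cd^{-1/2}$ and $\Pi\Gamma_0=0$. The operator $B=\Gamma(d+\Lambda)^{-1}\Pi$ therefore has norm at most $C/d$. Both $BF_t$ and $B^*F_t=\Lambda^{1/2}(d+\Lambda)^{-1}\Gamma_0^*F_t^\perp\in\cH$ belong to $D(L)$, and
\[
\partial_t\langle F_t,BF_t\rangle=\langle F_t,dLBF_t\rangle+\langle F_t,dLB^*F_t\rangle .
\]
Put $u=(d+\Lambda)^{-1}\Pi F_t$ and $D_t^2=\langle\Pi F_t,\Lambda u\rangle=d\|\Lambda^{1/2}u\|^2+\|\Lambda u\|^2$. By \eqref{eq:corr} and \eqref{eq:corrbound},
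\[
\langle F_t,dLBF_t\rangle=-D_t^2+\langle F_t^\perp,\cR u-d\,v\cdot\nabla u\rangle\le-D_t^2+CD_t\|F_t^\perp\| .
\]
Since $\|\Lambda^{1/2}B^*F_t\|\le Cd^{-1/2}\|F_t^\perp\|$, we also have
\[
\langle F_t,dLB^*F_t\rangle=d\langle F_t^\perp,v\cdot\nabla B^*F_t\rangle\le C\|F_t^\perp\|^2 .
\]
Thus $D_t^2\le-2\partial_t\langle F_t,BF_t\rangle+C\|F_t^\perp\|^2$. Integrating and using \eqref{eq:micro}, we get $\int_0^\infty D_t^2\dif t\le C\|F\|^2/d$. Finally $[\Pi F_t]^2\le2dD_t^2$, because $\min(\lambda,d)\le2d\lambda/(d+\lambda)$ for $\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $[f]\le C\|\nabla f\|$, Lemma~\ref{lem:smooth} gives \eqref{eq:mainH}.

Let $\|F\|=1$, $F_s=\bar P_s^*F$ and $\varepsilon=d^{-1/2}(1+t^{-1/2})$. By Lemma~\ref{lem:smoothing} there is $s\in[0,t/2]$ with $d\|F_s^\perp\|^2+[\Pi F_s]^2\le C/t$. By Lemma~\ref{lem:smooth},
\[
\|F_t-Q_{t-s}\Pi F_s\|\le\|F_s^\perp\|+\|(\bar P_{t-s}^*-Q_{t-s})\Pi F_s\|\le C\varepsilon .
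\]
For $f\in L^2(\pi)$ the spectral theorem gives $[Q_{t-s}f]\le t^{-1/2}\|f\|$. Using Lemma~\ref{lem:smooth} again,
\[
|\langle f,Q_{t-s}\Pi F_s-Q_t\Pi F\rangle|=|\langle(\bar P_s-Q_s)Q_{t-s}f,F\rangle|\le C\varepsilon\|f\| .
\]
Hence $\|\bar P_t^*-Q_t\Pi\|\le C\varepsilon$, and \eqref{eq:main} follows by taking adjoints.

For the standard normal target take $f=\xi_1$. The Gaussian Poincar\'e inequality gives $\gamma\ge m(R)$. By the spectral theorem and Jensen's inequality,
\[
\langle f,(Q_1-Q_2)f\rangle\ge(1-e^{-\gamma})e^{-\langle f,\Lambda f\rangle}\ge(1-e^{-m(R)})e^{-1/\rho}.
\]
So \eqref{eq:main} gives $\langle f,(\bar P_1-\bar P_2)f\rangle\ge c$ for $d\ge d_0$. On the other hand,
\[
|\partial_t\langle f,\bar P_tf\rangle|=d\,|\langle v_1,\bar P_tf-Q_tf\rangle|\le\sqrt d\,\|\bar P_t-Q_t\Pi\| .
\]
Integrating over $t\in[1,2]$ proves the last claim.
\end{proof}

\subsection{Proof of Corollary \ref{cor:paths}}

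\begin{proof}
(i) The first expectation equals $\langle h,\bar P_{t_1}(f_1\bar P_{t_2-t_1}(f_2\cdots))\rangle$. Replacing every $\bar P_s$ by $Q_s\Pi$ gives the second. All the operators involved are contractions, so we can make the replacements one at a time and apply \eqref{eq:main}. The argument works for any $h\in L^2(\mu)$. With $h=f_0(\xi)$ it covers stationary expectations that include the time $0$.

(ii) By (i), only tightness remains, and we may take $u=u^d$ real valued. We use a forward and a backward martingale, in the spirit of \citet{LZ}. Let $w=v\cdot\nabla u$, so that $u(\xi_{dt})-u(\xi_0)=\int_0^{dt}w(\xi_s,v_s)\dif s$. Under $\mu$, the variable $d\,w^2$ has the law of $Z_d^2|\nabla u|^2$ with independent factors, so it is uniformly integrable. Summing over the refreshment times $\varsigma$, put
\[
N^+_t=\sum_{\varsigma\le dt}w(\xi_\varsigma,v_\varsigma),\qquad N^-_t=\sum_{\varsigma\le dt}w(\xi_\varsigma,v_{\varsigma-}).
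\]
Then $N_t^+$ and $N_t^--\rho\{u(\xi_{dt})-u(\xi_0)\}$ are square-integrable martingales. Their predictable quadratic variations are
\[
\rho\int_0^t|\nabla u(\xi_{ds})|^2\,\dif s\qquad\text{and}\qquad\rho\int_0^td\,w(\xi_{ds},v_{ds})^2\,\dif s .
\]
The integrands are stationary and uniformly integrable, so truncating them shows that these integrals are $C$-tight. This implies that the martingales are tight \citep[Theorem VI.4.13]{JS}. For each martingale, the expected number of jumps larger than $\varepsilon$ in $[0,T]$ is $\rho dT\mu(d\,w^2>d\varepsilon^2)$, which tends to $0$ by uniform integrability. Hence both are $C$-tight.

By \eqref{eq:basic}, the reversed process $(\xi_{dT-s},-v_{(dT-s)-})$ has the same law on $[0,dT]$ as the original one. As $d\ge2$, the refreshments are almost surely exactly those jumps that are not reflections in $n$, so reversal maps refreshments to refreshments. It thus maps $N^+_t$ to $N^-_{(T-t)-}-N^-_T$. Therefore $N^-$ is $C$-tight as well. By subtraction, so is $u(\xi_{dt})-u(\xi_0)$.
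\end{proof}

\subsection{Proof of Theorem \ref{thm:coord}}

\begin{proof}
By Corollary~\ref{cor:paths}(i) we may replace $\xi_{dt}$ by $X_t$. Let $\hat Q_t$ be the semigroup of $\hat X$, whose Dirichlet form is $\rho^{-1}\|\nabla u\|^2$. For $u\in\cH$ and $e_t=Q_tu-\hat Q_tu$,
\begin{equation}\label{eq:langevin}
\tfrac12\partial_t\|e_t\|^2=-\pi(\nabla e_t\cdot a\nabla e_t)+\langle b(r)\,n\cdot\nabla\hat Q_tu,\,n\cdot\nabla e_t\rangle\le C\|n\cdot\nabla\hat Q_tu\|^2 .
\end{equation}
Put $\Delta_j=t_j-t_{j-1}$, $u_{i,k}=f_k(\xi_i)$ and $u_{i,j}=f_j(\xi_i)\hat Q_{\Delta_{j+1}}u_{i,j+1}$. By telescoping, the $i$th difference of expectations is at most $\sum_{j=2}^k\|(Q_{\Delta_j}-\hat Q_{\Delta_j})u_{i,j}\|$.

We have $\hat Q_su_{i,j}(\xi)=\EE_\xi\prod_{l\ge j}f_l(\hat X_{i,s+t_l-t_j})$. Let $\mathcal J_t$ be the Jacobian matrix of $\hat X_t$ with respect to its starting point. By Gronwall's lemma its operator norm is at most $e^{Mt/\rho}$. Hence, for every $\xi$ and $s\le\Delta_j$,
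\[
\sum_{i=1}^d\big(n\cdot\nabla\hat Q_su_{i,j}\big)^2(\xi)\le k\sum_{l\ge j}\EE_\xi\big|\mathcal J_{s+t_l-t_j}\,n(\xi)\big|^2\le k^2e^{2Mt_k/\rho}.
\]
By \eqref{eq:langevin}, $\sum_i\|(Q_{\Delta_j}-\hat Q_{\Delta_j})u_{i,j}\|^2\le C'$. The Cauchy--Schwarz inequality in $i$ finishes the proof.
\end{proof}

\section{Ergodic properties: proof of Theorem \ref{thm:rate}}\label{app:rate}

We first show that $\gamma\le M/\rho$. Let $u$ be $\xi_1$ truncated at $\pm N$. Integration by parts gives
\[
\pi(|\xi_1|<N)^2=\Cov_\pi(u,\partial_1\Psi)^2\le M\Var_\pi(u).
\]
Also $\gamma\Var_\pi(u)\le1/\rho$. Letting $N\to\infty$ proves the bound. In the rest of this appendix all operators act on centred functions.

\begin{proof}[Proof of the upper bound in \textup{(i)}]
Let $\gamma>0$ and $1\le\gamma s\le2$. Then $s\ge\rho/M$, and \eqref{eq:main} gives
\[
\|\bar P_s\|_0\le e^{-\gamma s}+Cd^{-1/2}\le e^{-\gamma s}(1+e^2Cd^{-1/2})\le e^{-(1-\delta)\gamma s}.
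\]
Every $t\ge1/\gamma$ is a sum of such times $s$, and the norm is submultiplicative.
\end{proof}

\begin{proof}[Proof of the lower bound in \textup{(i)}]
Let $0<\lambda\le2M/\rho+1$, and suppose that $\|\bar P_t\|_0<e^{-\lambda t}$ for some $t>0$. We shall prove that $\lambda\le(1+\delta)\gamma$. This implies the claim, because $(1+\delta)\gamma\le2M/\rho$ for $d\ge d_0$. We choose $d_0$ so that also $\lambda\le\rho d/2$.

For $s\in[0,\lambda]$ the operator $W_s=\int_0^\infty e^{st}\bar P_t\,\dif t=(-s-dL)^{-1}$ is bounded, and it is norm continuous in $s$. Let $N_s$ be the restriction of $\Pi W_s$ to $L_0^2(\pi)$. It is self-adjoint, since $W_s^*=JW_sJ$. For $g\in L_0^2(\pi)$, applying \eqref{eq:basic} to $W_sg$ gives
\begin{equation}\label{eq:resolvent}
(\rho d-s)\|(W_sg)^\perp\|^2\le\langle g,N_sg\rangle+s\|N_sg\|^2 .
\end{equation}
Thus $N_s+sN_s^2\ge0$, and the spectrum of $N_s$ does not meet $(-1/\lambda,0)$. The bottom of this spectrum is continuous in $s$, and it is nonnegative at $s=0$. Consequently $N:=N_\lambda\ge0$.

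Let $\gamma'\in(\gamma,\gamma+1]$, and take a unit vector $u\in L_0^2(\pi)$ in the range of $1_{[0,\gamma']}(\Lambda)$. By Proposition~\ref{prop:corrector},
\[
u+\Gamma u=W_\lambda\{(\Lambda-\lambda)u-S\},\qquad S=\cR u+\lambda\Gamma u,
\]
where $\Pi S=0$ and $\|S\|\le C\sqrt{\gamma'}$. For $\eta>0$ put $g=(N+\eta)^{-1}u$ and
\[
x_\eta=\langle g,u\rangle=\langle g,Ng\rangle+\eta\|g\|^2\ge0 .
\]
Note that $\|Ng\|\le1$ and $\langle g,W_\lambda S\rangle=\langle J(W_\lambda g)^\perp,S\rangle$. Pairing the identity for $u+\Gamma u$ with $g$ and using \eqref{eq:resolvent}, we find
\[
x_\eta\le\langle Ng,(\Lambda-\lambda)u\rangle+Cd^{-1/2}\sqrt{\gamma'(x_\eta+\lambda)} .
\]
So $x_\eta$ stays bounded as $\eta\to0$, and $\|Ng-u\|^2=\eta^2\|g\|^2\le\eta x_\eta\to0$. A limit point $x\ge0$ of $x_\eta$ therefore satisfies
\[
x+\lambda\le\gamma'+Cd^{-1/2}\sqrt{\gamma'(x+\lambda)} .
\]
It follows that $\lambda\le x+\lambda\le(1+Cd^{-1/2})^2\gamma'$. Let $\gamma'\downarrow\gamma$.
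\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We may assume that $f$ is centred and nonzero. By (i) both semigroups decay exponentially. Hence $s_{\mathrm B}^2=2\langle f,W_0f\rangle$ and $s_X^2=2\langle f,u\rangle$, where $W_0=(-dL)^{-1}$ and $u=\Lambda^{-1}f$. By \eqref{eq:corr}, $u+\Gamma u=W_0(f-\cR u)$. Pair this with $f$, and use \eqref{eq:corrbound} and \eqref{eq:resolvent} with $s=0$. This gives
\[
|s_{\mathrm B}^2-s_X^2|\le2\|(W_0f)^\perp\|\,\|\cR u\|\le Cd^{-1/2}s_{\mathrm B}\,(s_X+\|f\|).
\]
Divide by $s_{\mathrm B}+s_X$.
\end{proof}

\section{Results for product targets}\label{app:product}

In this appendix constants may also depend on $V$. We regard $\xi_1,\xi_2,\dots$ as one infinite sequence with law $\nu^{\otimes\mathbb N}$. By \eqref{eq:bochner} we have $H\le M$, so $\sqrt H<R$ and $b(\sqrt H)=\beta H$. For $f\in\cH(\nu)$ define the vector field
\[
\Phi_f=\rho^{-1}\nabla Y_f-\beta\,\nu(f'V')\,y .
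\]
Applying the definition of $\cA$ in each coordinate gives
\begin{equation}\label{eq:weak}
\pi(w\,Y_{\cA f})=-\pi(\Phi_f\cdot\nabla w)\qquad(f\in D(\cA),\ w\in\cH).
\end{equation}
By the law of large numbers, $r^2\to H$, $y\cdot\nabla Y_f\to\nu(f'V')$ and $|\nabla Y_f|^2\to\nu(f'^2)$, almost surely and in $L^1$. Where $r>0$,
\[
a\nabla Y_f-\Phi_f=\{\beta r\,\nu(f'V')-r^{-1}b(r)\,y\cdot\nabla Y_f\}\,n .
\]
This tends to $0$ almost surely. Its square is bounded by $C(r^2\nu(f'^2)+|\nabla Y_f|^2)$, which is uniformly integrable. Hence
\begin{equation}\label{eq:lln}
\|a\nabla Y_f-\Phi_f\|\to0,\qquad \nabla Y_f\cdot\Phi_f\to\cE(f,f)\ \text{ in }L^1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:product}}

\begin{lem}\label{lem:product}
Let $f\in L^2(\nu)$ and let $\phi:\RR^k\to[-1,1]$ be measurable. Put $f_t=e^{t\cA}f$, and let $\phi_t$ be the image of $\phi$ under the semigroup of $(\zeta_1,\dots,\zeta_k)$. Define
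\[
U_t=c_t\,e^{\mathrm iY_{f_t}}\phi_t(\xi_1,\dots,\xi_k),\qquad c_t=\exp\big(\tfrac12\Var_\nu f_t-\tfrac12\Var_\nu f\big).
\]
Then $\sup_{t\ge0}\|Q_tU_0-U_t\|\to0$ as $d\to\infty$.
\end{lem}

\begin{proof}
The function $e_t=Q_tU_0-U_t$ is bounded by $2$, is continuous in $t$ with values in $L^2(\pi)$, and vanishes at $t=0$. For $t>0$ it belongs to $\cH$ and is differentiable in $t$. Since $\partial_tc_t=-\cE(f_t,f_t)c_t$,
\[
\partial_tU_t=c_te^{\mathrm iY_{f_t}}\Big\{-\cE(f_t,f_t)\phi_t+\mathrm i\phi_tY_{\cA f_t}-\rho^{-1}\nabla^*\nabla\phi_t\Big\}.
\]
Products of bounded elements of $\cH$ belong to $\cH$. So \eqref{eq:weak} and an integration by parts give $\pi(\overline{e_t}\,\partial_tU_t)=-\pi(\Xi_t\cdot\nabla\overline{e_t})+\pi(h_t\overline{e_t})$, where
\begin{align*}
\Xi_t&=c_te^{\mathrm iY_{f_t}}\{\mathrm i\phi_t\Phi_{f_t}+\rho^{-1}\nabla\phi_t\},\\
h_t&=c_te^{\mathrm iY_{f_t}}\big\{\phi_t\,(\nabla Y_{f_t}\cdot\Phi_{f_t}-\cE(f_t,f_t))-\mathrm i\nabla\phi_t\cdot(\Phi_{f_t}+\rho^{-1}\nabla Y_{f_t})\big\}.
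\end{align*}
Therefore
\begin{align*}
\tfrac12\partial_t\|e_t\|^2&\le-m(R)\|\nabla e_t\|^2+\|a\nabla U_t-\Xi_t\|\|\nabla e_t\|+2\pi(|h_t|)\\
&\le C\big\{\|a\nabla U_t-\Xi_t\|^2+\pi(|h_t|)\big\}.
\end{align*}
Here $|a\nabla U_t-\Xi_t|\le|a\nabla Y_{f_t}-\Phi_{f_t}|+\rho^{-1}|n\cdot\nabla\phi_t|$. Only the first $k$ components of $\nabla\phi_t$ are nonzero. The first $k$ components of $n$ tend to $0$ almost surely, and those of $\Phi_{f_t}$ and $\nabla Y_{f_t}$ tend to $0$ in $L^2$. Together with \eqref{eq:lln}, this shows that the last line of the display tends to $0$ for each $t>0$. It is bounded by $C\{\nu(f_t'^2)+\|\nabla\phi_t\|^2\}$, which does not depend on $d$ and is integrable over $(0,\infty)$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $t_1<\dots<t_p$, $g_1,\dots,g_p\in L^2(\nu)$, and let $\phi^1,\dots,\phi^p$ be bounded measurable functions of the first $k$ coordinates. Consider
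\[
\EE\prod_{j=1}^pe^{\mathrm iY_{g_j}(X_{t_j})}\phi^j(X_{t_j}).
\]
Put $h_p=g_p$ and $h_j=g_j+e^{(t_{j+1}-t_j)\cA}h_{j+1}$. Apply the Markov property and Lemma~\ref{lem:product} successively, starting from the last time, and then the central limit theorem at time $t_1$. The expectation converges to
\[
\EE\Big[\prod_{j=1}^p\phi^j(\zeta_{1,t_j},\dots,\zeta_{k,t_j})\Big]\exp\Big(-\frac12\sum_{j=1}^p\{\Var_\nu h_j-\Var_\nu(h_j-g_j)\}\Big).
\]
The sum in the exponent equals $\sum_{j,j'}\Cov_\nu(g_j,e^{|t_j-t_{j'}|\cA}g_{j'})$. This proves convergence of the finite dimensional distributions for the diffusion $X$. For $f\in\cH(\nu)$ the averages $|\nabla Y_f|^2=d^{-1}\sum_if'(\xi_i)^2$ are uniformly integrable, so Corollary~\ref{cor:paths}(ii) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonmarkov}}

\begin{proof}
Let $V_0=V-\nu(V)$. A real centred stationary Gaussian process with continuous covariance is Markov exactly when its covariance is a multiple of an exponential \citep[Theorem V.8.1]{Doob}. By \eqref{eq:cov}, the spectral theorem and uniqueness of Laplace transforms, this happens for $\mathcal Y(V)$ exactly when $V_0$ is an eigenfunction of $\cA$. Now \eqref{eq:form} gives
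\begin{equation}\label{eq:EV}
\cE(V,g)=m(\sqrt H)\,\nu(V'g')\qquad(g\in\cH(\nu)).
\end{equation}
So the condition is that $V_0$ be an eigenfunction of $\ell$, that is, $V'^2-V''=\lambda V_0$ for some $\lambda$.

This holds if $\nu$ is normal. Conversely, suppose that it holds. Then the $C^1$ function
\[
e^{-2V}(V'^2-\lambda V_0-\lambda/2)
\]
has derivative zero, and it equals $e^{-2V}(V''-\lambda/2)$. Since $V''$ is bounded and $\sup V=\infty$, its constant value is $0$. Hence $V''\equiv\lambda/2$, and $\nu$ is normal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

\begin{proof}
By Theorem~\ref{thm:rate} it suffices to show that $\gamma\to\gamma_\infty$. Testing with $Y_f$ and using \eqref{eq:lln} gives $\limsup\gamma\le\gamma_\infty$. We may thus assume $\gamma_\infty>0$, so that $\nu$ satisfies a Poincar\'e inequality. By the spectral theorem, the bound $\gamma\le M/\rho$ and Lemma~\ref{lem:elliptic}, there are $u=u^d\in C_c^\infty$ with
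\[
\Var_\pi(u)=1,\qquad\langle u,\Lambda u\rangle\le\gamma+o(1),\qquad\|\nabla u\|+\|\nabla^2u\|\le C .
\]
Then $w=|\nabla u|$ is bounded in $\cH$. Let $\chi$ be $V'$ truncated at $\pm N$, and put $\varepsilon^2=\nu((V'-\chi)^2)$ and $\tilde y=d^{-1/2}(\chi(\xi_i))_{i\le d}$. Below, $o(1)$ refers to $d\to\infty$ with $N$ fixed, and $C$ does not depend on $N$.

\emph{Step 1: a weighted law of large numbers.} In dimension one, \eqref{eq:bochner} gives $\|hV'\|\le C\|h\|_{\cH(\nu)}$. Taking $h=V'$ shows that $V'\in L^4(\nu)$. Let $\nu(g)=0$ and $|g|\le C(1+V'^2)$. With $h_0=h-\nu(h)$, the Poincar\'e inequality yields
\[
|\nu(h^2g)|=|2\nu(h)\nu(h_0g)+\nu(h_0^2g)|\le C(\|h\|\|h'\|+\|h'\|^2).
\]
Put $\bar g=d^{-1}\sum_ig(\xi_i)$. Applying this inequality in each coordinate and averaging gives $|\pi(h^2\bar g)|\le Cd^{-1/2}\|h\|_\cH^2$ for $h\in\cH$. By polarisation, $\pi(h_1h_2\bar g)\to0$ whenever $h_1$ and $h_2$ are bounded in $\cH$.

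\emph{Step 2: freezing the coefficient.} Use Step 1 with $g=(V'-\chi)^2-\varepsilon^2$ and $h_1=h_2=w$. Use it again with the bounded Lipschitz function $g=\chi^2-\nu(\chi^2)$, $h_1=w$ and $h_2=w\bar g$. This gives
\[
\big\|w\,|y-\tilde y|\big\|\le C\varepsilon+o(1),\qquad\big\|w\,(|\tilde y|^2-\nu(\chi^2))\big\|=o(1).
\]
As $|\nu(\chi^2)^{1/2}-\sqrt H|\le\varepsilon$, we deduce $\|w(r-\sqrt H)\|\le C\varepsilon+o(1)$. Since $b$ is Lipschitz and $b(\sqrt H)=\beta H>0$, we have $|\sqrt{b(r)}\,n-\sqrt\beta\,y|\le C|r-\sqrt H|$. Hence
\[
\|\sqrt{b(r)}\,n\cdot\nabla u\|\le\sqrt\beta\,\|\tilde y\cdot\nabla u\|+C\varepsilon+o(1).
\]

\emph{Step 3: tensorisation.} Let $E_i$ denote integration over $\xi_i$, and put $D_i=I-E_i$ and $w_i=\chi(\xi_i)\partial_iu$. The $D_i$ are commuting orthogonal projections. By the Poincar\'e inequality,
\begin{align*}
\Big\|\sum_iD_iw_i\Big\|^2&=\sum_{i,j}\langle D_iD_jw_i,D_iD_jw_j\rangle\le\sum_i\|w_i\|^2+\sum_{i\ne j}\|D_jw_i\|^2\\
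&\le CN^2(\|\nabla u\|^2+\|\nabla^2u\|^2).
\end{align*}
Since $\tilde y\cdot\nabla u=d^{-1/2}\sum_iw_i$, it follows that
\begin{align*}
\|\tilde y\cdot\nabla u\|&\le d^{-1/2}\Big\|\sum_iE_iw_i\Big\|+o(1)\le\Big(\sum_i\|E_iw_i\|^2\Big)^{1/2}+o(1)\\
&\le\Big(\sum_i\|E_i[V'(\xi_i)\partial_iu]\|^2\Big)^{1/2}+C\varepsilon+o(1).
\end{align*}
Now combine this with Step 2 and apply the definition of $\gamma_\infty$ in each coordinate:
\begin{align*}
\langle u,\Lambda u\rangle&=\rho^{-1}\|\nabla u\|^2-\|\sqrt{b(r)}\,n\cdot\nabla u\|^2\\
&\ge\sum_i\big\{\rho^{-1}\|\partial_iu\|^2-\beta\|E_i[V'(\xi_i)\partial_iu]\|^2\big\}-C\varepsilon-o(1)\\
&\ge\gamma_\infty\sum_i\|D_iu\|^2-C\varepsilon-o(1).
\end{align*}
The Efron--Stein inequality gives $\sum_i\|D_iu\|^2\ge\Var_\pi(u)=1$. Letting $d\to\infty$ and then $N\to\infty$ proves $\liminf\gamma\ge\gamma_\infty$.

For $\nu=\mathcal N(0,1)$ the Hermite polynomials diagonalise $\cE$, and the rank-one term in \eqref{eq:form} affects only the polynomial of degree $2$. The eigenvalues are $j/\rho$ in degree $j\ne2$, and $2m(1)=\sigma(\rho)^2/4$ in degree $2$.
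\end{proof}

\subsection{Proof of Proposition \ref{prop:optimal}}

\begin{proof}
Assume $\nu(f)=0$, and write $m=m(\sqrt H)=\sigma(\varrho)^2/(8\sqrt H)$. The variables $Y_f$ converge in law together with their second moments, so the $Y_f^2$ are uniformly integrable. The proof of Theorem~\ref{thm:product} therefore gives $\langle Y_f,Q_tY_f\rangle\to\nu(fe^{t\cA}f)$. Since $\gamma\to\gamma_\infty>0$, dominated convergence and Theorem~\ref{thm:rate}(ii) give
\[
\lim_{d\to\infty}s_{\mathrm B}(Y_f)^2=\lim_{d\to\infty}s_X(Y_f)^2=2\nu\big(f(-\cA)^{-1}f\big).
\]
Let $g=(-\ell)^{-1}f$. Then $\tau(f)=\nu(g'^2)$ and $\Cov_\nu(f,V)=\nu(g'V')$. So $\alpha\le1$, with equality exactly when $g'$ is proportional to $V'$. By \eqref{eq:form} and \eqref{eq:EV}, the function
\[
u=\rho g+(m^{-1}-\rho)H^{-1}\Cov_\nu(f,V)\,V
\]
satisfies $\cE(u,h)=\nu(fh)$ for all $h\in\cH(\nu)$. Hence $\nu(f(-\cA)^{-1}f)=\nu(fu)=\tau(f)\{(1-\alpha)\rho+\alpha/m\}$, which is \eqref{eq:avar}.

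The case $\alpha=1$ is clear. Let $0<\alpha<1$. The expression in braces in \eqref{eq:avar} is smooth in $\varrho$ and tends to infinity at $0$ and at $\infty$. For $\varrho>\rho^*$ it exceeds its value at $\rho^*$, and its derivative at $\rho^*$ is $1-\alpha>0$. So minimisers $\varrho_\alpha$ exist and lie in $(0,\rho^*)$. For each $\varepsilon>0$ they satisfy $(1-\alpha)\varrho_\alpha\le\varepsilon+8\alpha/\sigma(\varepsilon)^2$, so they tend to $0$ with $\alpha$.

Now take $f=V-\nu(V)$. Then $\alpha>0$, since $V$ is not constant. Moreover $\alpha=1$ exactly when $f$ is an eigenfunction of $\ell$. By the proof of Proposition~\ref{prop:nonmarkov}, this means that $\nu$ is normal.

Finally let $\nu=\frac13\mathcal N(-N,1)+\frac23\mathcal N(N,1)$. Then $1-N^2\le V''\le1$ and $V''(x)\to1$ as $|x|\to\infty$, so $\nu$ satisfies our assumptions. Let $N\to\infty$. On the component of weight $p$, the variables $V(\pm N+Z)$ and $V'(\pm N+Z)$ converge in $L^2$ to $\frac12Z^2+\frac12\log(2\pi)-\log p$ and $Z$. Thus $H\to1$, and $\Var_\nu(V)$ stays bounded. For $h(x)=\max(-1,\min(x,1))$ we get $\Cov_\nu(V,h)\to-\frac49\log2$ and $\nu(h'^2)\to0$. Hence $\tau(V)\ge\Cov_\nu(V,h)^2/\nu(h'^2)\to\infty$, and $\alpha(V)\to0$.
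\end{proof}

\end{document}
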